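\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,enumitem}
\usepackage[leqno]{amsmath}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\let\defn\textbf
\newcommand*\R{\mathbb{R}}
\newcommand*\Q{\mathbb{Q}}
\newcommand*\Z{\mathbb{Z}}
\newcommand*\Baire{\mathcal{N}}
\newcommand*\res{\mathord{\upharpoonright}}
\DeclareMathOperator\diam{diam}
\DeclareMathOperator\dist{dist}

\begin{document}

\title{On connected additive functions with small graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that after adding random reals, every discontinuous additive function $\R \to \R$ with connected graph has full outer measure in the plane, and that after adding Cohen reals, every connected subgroup of $\R^n$ is non-meager in its linear span.
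Hence the existence of a discontinuous, almost continuous additive function with null graph is independent of ZFC, which answers a question of Ciesielski and Pawlikowski; the same holds for meager graphs.
In ZFC, we construct a dense connected subgroup of the plane of Hausdorff dimension one, and answer the other question of Ciesielski and Pawlikowski by obtaining a Hamel basis with null positive cone.
\end{abstract}

\section{Introduction}

By the theorems of Steinhaus and Pettis, a proper subgroup of $\R^n$ is null if it is measurable, and meager if it has the property of Baire.
Without such regularity, a proper dense subgroup may be large in either sense.
The standard examples in the plane are the graphs of discontinuous additive functions $\R \to \R$.
Jones \cite{Jones} showed that such a graph can even be connected.
It can moreover be \emph{almost continuous}, meaning that every open set containing it also contains the graph of a continuous function $\R \to \R$; this implies connectedness, by Stallings \cite{Stallings}.
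A connected dense set must meet every closed set that separates the plane, and it is natural to ask whether this forces a subgroup to be large in measure or in category.

In response to a problem from an early version of the survey of Gibson and Natkaniec \cite{GN}, Ciesielski \cite{Ciesielski} constructed discontinuous, almost continuous additive functions with null graph and with meager graph, under set-theoretic hypotheses that follow from the continuum hypothesis (CH).
Ciesielski and Pawlikowski \cite{CP} later obtained a null example from the Covering Property Axiom, which holds in the iterated Sacks model.
From the same axiom they obtained a Hamel basis whose positive rational combinations form a null set, an object first built by Erd\H{o}s \cite{Erdos} from CH.
They noted that both objects exist under Martin's axiom, and left open whether either can be constructed in ZFC.
To our knowledge, these questions have remained open, as has the corresponding one for meager graphs.

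In this note we settle all three.
Section~\ref{sec:prelim} collects some background, including two principles, true in the random and Cohen models respectively, that approximate arbitrary functions by Borel ones.
The main arguments then exploit the invariance of a group under translation by its own generic elements.
In Section~\ref{sec:null}, we show that in the random model, \emph{every discontinuous additive function with connected graph has full outer measure}.
In Section~\ref{sec:meager}, we show that in the Cohen model, \emph{every connected subgroup of $\R^n$ is non-meager in its linear span}.
Thus neither of Ciesielski's examples can be constructed in ZFC, even if almost continuity is weakened to connectedness.
The last two sections contain constructions in ZFC.
In Section~\ref{sec:dim}, we find a dense connected subgroup of $\R^2$ of Hausdorff dimension one, so that the measure theorem, unlike the category theorem, does not extend from graphs to all subgroups.
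In Section~\ref{sec:cone}, we point out that a theorem of Haight \cite{Haight} yields a Hamel basis with null positive cone.

\section{Preliminaries}
\label{sec:prelim}

We work in ZFC, and refer to \cite{Kechris} for Polish spaces and Baire category.
Lebesgue measure in any dimension is written $\lambda$, and $\Baire := \omega^\omega$.
We identify a function with its graph.
Thus an \defn{additive} function $f : \R \to \R$, one satisfying $f(x+y) = f(x)+f(y)$, is a subgroup of $\R^2$; it is dense in $\R^2$ if $f$ is discontinuous \cite{Jones}.
A set has \defn{full outer measure} if it meets every Borel set of positive measure.
The following zero--one law is well known.

\begin{lemma}
\label{thm:zero-one}
A dense subgroup $G \subseteq \R^n$ is either null or of full outer measure.
It is either meager, or non-meager in every nonempty open set.
\end{lemma}
\begin{proof}
Let $H$ be a measurable hull of $G$.
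For $z \in G$, the set $H+z$ is another hull, so it equals $H$ almost everywhere.
Translation is continuous in $L^1_{\mathrm{loc}}$, so the same holds for all $z \in \R^n$, whence $H$ is null or conull.
If $G \cap U$ is meager for a nonempty open $U$, then so is $G$, since countably many translates of $U$ by elements of $G$ cover $\R^n$.
\end{proof}

\subsection{Continua}

A \defn{continuum} is a nonempty compact connected metric space; it is \defn{nondegenerate} if it has more than one point.
We use three classical facts.
\begin{enumerate}[label=(K\arabic*)]
\item \label{it:bump}
If $A$ is a proper closed subset of a continuum $K$, then every component of $A$ meets the boundary of $A$ in $K$ \cite[Ch.~V]{Nadler}.
\item \label{it:zerodim}
A compact metric space containing no nondegenerate continuum can be partitioned into finitely many clopen sets of arbitrarily small diameter \cite[Ch.~II]{HW}.
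\item \label{it:separate}
A closed subset of $\R^2$ containing no nondegenerate continuum is at most zero-dimensional, hence has connected complement \cite[Ch.~II, IV]{HW}.
\end{enumerate}
We also need the following result \cite[Theorem~4]{BJJ}.

\begin{theorem}[Banakh--Jab\l{}o\'nska--Jab\l{}o\'nski]
\label{thm:bjj}
Let $K_1, \dotsc, K_k \subseteq \R^k$ be continua containing $0$, and suppose there are linearly independent vectors $e_1 \in K_1, \dotsc, e_k \in K_k$.
Then $K_1 + \dotsb + K_k$ has nonempty interior.
\end{theorem}

\subsection{Borel approximations to arbitrary functions}

Each of the following principles says that an arbitrary function agrees on a large set with a Borel function, provided that the latter may use some extra coordinates.
We write $x = (x_0, x_1, \dotsc)$ for a sequence, and give $[0,1]^\omega$ the product measure.
\begin{enumerate}
\item[(R)]
For every $F : [0,1] \to \R$, there is a Borel $\theta : [0,1]^\omega \to \R$ such that $\{x \mid F(x_0) = \theta(x)\}$ is not null.
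\item[(C)]
For every $n$ and $F : \Baire \to \R^n$, there is a Borel $\theta : \Baire^\omega \to \R^n$ such that $\{x \mid F(x_0) = \theta(x)\}$ is not meager.
\end{enumerate}
By the \defn{random model}, respectively \defn{Cohen model}, we mean the extension of any model of ZFC by $\kappa := (2^{\aleph_0})^+$ random reals, respectively Cohen reals, added side by side.
Everything we need about these models is contained in the next proposition, which is a standard $\Delta$-system argument.

\begin{proposition}
\label{thm:models}
\textup{(R)} holds in the random model, and \textup{(C)} holds in the Cohen model.
\end{proposition}
\begin{proof}
Let $\Omega$ be $[0,1]$ in the first case and $\Baire$ in the second, and let ``small'' mean null or meager accordingly.
Let $V$ be the ground model and $r \in \Omega^\kappa$ the generic sequence.
We use two basic facts (see \cite{Kunen}).
Every name for a real is forced to equal a ground-model Borel function of $r \res S$, for some countable $S \subseteq \kappa$ in $V$.
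And if $S, T \in V$ are disjoint countable subsets of $\kappa$, then $r \res S$ avoids every small Borel set coded in $V[r \res T]$.

Fix a name for $F$, and work in $V$.
For each $\alpha < \kappa$, choose a countable $S_\alpha \supseteq [\alpha, \alpha+\omega)$ and a Borel function $\theta_\alpha$ on $\Omega^{S_\alpha}$ such that $F(r_\alpha) = \theta_\alpha(r \res S_\alpha)$ is forced.
Since $(2^{\aleph_0})^{\aleph_0} < \kappa$, there is $A \subseteq \kappa$ of size $\kappa$ such that $(S_\alpha)_{\alpha \in A}$ is a $\Delta$-system, with root $S$ say.
We may assume $\sup S < \min A$.
For $\alpha \in A$, enumerate the infinite set $S_\alpha \setminus S$ in type $\omega$, starting with $\alpha$.
This turns $r \res (S_\alpha \setminus S)$ into a point $x^\alpha \in \Omega^\omega$ with $x^\alpha_0 = r_\alpha$, and turns $\theta_\alpha$ into a Borel function on $\Omega^S \times \Omega^\omega$.
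There are only $2^{\aleph_0}$ such functions, so after shrinking $A$ to a subset of size $\kappa$, they are all the same function $\theta'$.

In the extension, put $\theta(x) := \theta'(r \res S, x)$.
Then $F(x^\alpha_0) = \theta(x^\alpha)$ for all $\alpha \in A$.
Any small Borel set $N \subseteq \Omega^\omega$ is coded in $V[r \res T]$ for some countable $T \in V$.
The sets $S_\alpha \setminus S$ are pairwise disjoint, so one of them misses $T$, and for this $\alpha$ we have $x^\alpha \notin N$.
Hence $\{x^\alpha \mid \alpha \in A\}$ is not small.
\end{proof}

\begin{remark}
Shelah \cite{Shelah} proved it consistent that every function $2^\omega \to 2^\omega$ is continuous on a non-meager set, and Ros\l{}anowski and Shelah \cite{RSmeas} proved it consistent that every function $\R \to \R$ is continuous on a non-null set.
These statements imply (C) and (R) respectively, with no need for the extra coordinates.
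So the results below also apply to their models.
\end{remark}

\section{Null graphs}
\label{sec:null}

The main result of this section is a theorem of ZFC.
It says that if a connected additive function is non-null for a single measure that is spread out horizontally, however singular that measure may be in the plane, then it is non-null for Lebesgue measure.

The idea is as follows.
If $f$ is null, then by averaging a small open neighborhood of $f$ over translations by elements of $f$, we get a function $\Phi$ that equals $1$ on $f$ but is small on average along vertical segments.
These averages vary continuously with the horizontal coordinate.
That lets us thread a staircase through the region where $\Phi \le 1/2$, placing its vertical steps at abscissae where $f$ is out of the way, and such a staircase disconnects $f$.

\begin{theorem}
\label{thm:measure}
Let $f : \R \to \R$ be a discontinuous additive function with connected graph.
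Suppose that $f$ has positive outer measure for some Borel probability measure $\mu$ on $\R^2$ whose first marginal is absolutely continuous.
Then $f$ has full Lebesgue outer measure in $\R^2$.
\end{theorem}
\begin{proof}
Restricting $\mu$ to a Borel hull of $f$ and normalizing, we may assume that every Borel set containing $f$ has $\mu$-measure $1$.
By Lemma~\ref{thm:zero-one}, it suffices to derive a contradiction from the assumption that $f$ is Lebesgue null.

For a bounded interval $J \subseteq \R$, define a Borel measure $\nu_J$ on $\R^2$, of total mass $\lambda(J)$, by
\begin{equation*}
\nu_J(B) := \int_J \int_{\R^2} 1_B(s, t+y) \,d\mu(s,t) \,dy.
\end{equation*}
Writing $B_s$ for the vertical section of $B$ at $s$, we have $\nu_J(B) \le \int \lambda(B_s) \,d\mu(s,t)$.
If $B$ is Lebesgue null, then $\lambda(B_s) = 0$ for almost every $s$, so the right-hand side vanishes by the hypothesis on the marginal.
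Thus $\nu_J$ has a density $k_J \in L^1(\R^2)$.
In particular, there is $\eta > 0$ such that $\nu_{[0,1]}(B) < 1/2$ whenever $\lambda(B) < \eta$.
Choose an open $U \supseteq f$ with $\lambda(U) < \eta$, and put
\begin{equation*}
\Phi(z) := \mu(U - z) = \int 1_U(z+w) \,d\mu(w) \qquad (z \in \R^2).
\end{equation*}
Since $U$ is open, $\Phi$ is lower semicontinuous by Fatou's lemma.
For $z \in f$ we have $U - z \supseteq f - z = f$, so
\begin{equation}
\label{eq:one}
\Phi(x, f(x)) = 1 \qquad \text{for all } x \in \R.
\end{equation}
For a bounded interval $J$ of positive length, consider the vertical average
\begin{equation*}
\Phi_J(x) := \frac{1}{\lambda(J)} \int_J \Phi(x,y) \,dy
= \frac{\nu_J(U - (x,0))}{\lambda(J)}
= \frac{1}{\lambda(J)} \int_U k_J(u-x, v) \,du \,dv.
\end{equation*}
Translation is continuous in $L^1$, so $\Phi_J$ is continuous.
By the choice of $U$, we have $\Phi_{[0,1]} < 1/2$ everywhere.

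We now build the staircase.
Since $f$ is dense in the plane, the set $Z := \{x \mid f(x) > 1\}$ is dense in $\R$.
Fix $a < b$ in $Z$.
We construct finite sets $\{a,b\} = Z_0 \subseteq Z_1 \subseteq \dotsb \subseteq Z \cap [a,b]$, and for each component $I$ of $[a,b] \setminus Z_n$ a closed interval $J_n(I) \subseteq [0,1]$ of length $2^{-n}$, such that
\begin{enumerate}[label=(\roman*)]
\item $\Phi_{J_n(I)}(x) < 1/2$ for all $x \in \overline{I}$;
\item if $I' \subseteq I$ is a component of $[a,b] \setminus Z_{n+1}$, then $J_{n+1}(I') \subseteq J_n(I)$.
\end{enumerate}
Start with $J_0((a,b)) := [0,1]$.
Given a component $I$ at stage $n$, let $J'$ and $J''$ be the two closed halves of $J_n(I)$.
As $\Phi_{J_n(I)} = (\Phi_{J'} + \Phi_{J''})/2$, the open sets $\{\Phi_{J'} < 1/2\}$ and $\{\Phi_{J''} < 1/2\}$ cover the compact interval $\overline{I}$.
So we may subdivide $I$ at finitely many points of $Z$, finely enough that the closure of each subinterval lies in one of these two sets.
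Assign to each subinterval the corresponding half.
Doing this for every $I$ completes stage $n+1$.

Let $x \in [a,b] \setminus \bigcup_n Z_n$, and let $I_n$ be the component at stage $n$ containing $x$.
The intervals $J_n(I_n)$ shrink to a single point $y$.
We have $\Phi(x,y) \le 1/2$, since otherwise lower semicontinuity would give $\Phi(x, \cdot) > 1/2$ on all of $J_n(I_n)$ for large $n$, contrary to (i).
So $y \ne f(x)$ by \eqref{eq:one}, that is,
\begin{equation}
\label{eq:miss}
f(x) \notin J_n(I_n) \qquad \text{for some } n.
\end{equation}

Finally, letting $(n,I)$ range over all stages and their components, define open sets
\begin{align*}
O^- &:= \textstyle\bigcup_{n,I} I \times (-\infty, \min J_n(I)), \\
O^+ &:= \textstyle\bigcup_{n,I} I \times (\max J_n(I), \infty) \;\cup\; \{(x,y) \mid x \notin [a,b] \text{ or } y > 1\}.
\end{align*}
They are disjoint: $O^- \subseteq (a,b) \times (-\infty, 1)$, and by (ii), the intervals assigned to two overlapping components are nested.
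They cover $f$: if $x \notin [a,b]$ or $x \in Z$, then $(x,f(x)) \in O^+$, and for all other $x$ we have \eqref{eq:miss}.
Both are nonempty, so both meet the dense set $f$.
This contradicts connectedness.
\end{proof}

\begin{corollary}
\label{thm:random}
Assume \textup{(R)}.
Then every discontinuous additive function $\R \to \R$ with connected graph has full outer measure.
In particular, this holds in the random model.
\end{corollary}
\begin{proof}
Given such an $f$, apply (R) to $f \res [0,1]$, and let $\mu$ be the image of the product measure under $x \mapsto (x_0, \theta(x))$.
Its first marginal is Lebesgue measure on $[0,1]$.
The preimage of any Borel set containing $f$ includes the non-null set $\{x \mid f(x_0) = \theta(x)\}$, so $f$ is not $\mu$-null.
Now apply Theorem~\ref{thm:measure} and Proposition~\ref{thm:models}.
\end{proof}

Together with the example from \cite{Ciesielski}, this answers the first question of \cite{CP}.

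\begin{corollary}
\label{thm:indep-null}
If ZFC is consistent, then it does not decide whether there is a discontinuous, almost continuous additive function $\R \to \R$ with null graph.
The same is true with ``connected graph'' in place of almost continuity.
\qed
\end{corollary}

\begin{remark}
Theorem~\ref{thm:measure} also constrains the examples in models where they do exist.
A discontinuous additive function with connected null graph agrees with any given Borel function $g$ only on a null set.
To see this, take $\mu$ to be the image of a Gaussian measure under $x \mapsto (x, g(x))$.
\end{remark}

\section{Meager subgroups}
\label{sec:meager}

For category, we can treat arbitrary subgroups in any finite dimension.

\begin{theorem}
\label{thm:category}
Assume \textup{(C)}.
Then every connected subgroup of $\R^n$ is non-meager in every nonempty open subset of its linear span.
In particular, this holds in the Cohen model.
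\end{theorem}

The closure of a connected subgroup is a closed connected subgroup, hence a linear subspace.
So for the proof we may fix a \emph{dense} connected subgroup $G \subseteq \R^n$, and by Lemma~\ref{thm:zero-one} it is enough to show that $G$ is not meager.
The group $G$ need not contain any nondegenerate continuum.
We will instead find continua in the closures of suitably generic subsets of $G$, and add these together.

A \defn{family} is a continuous map $\varphi : P \to G$, where $P$ is a nonempty separable metrizable Baire space; no definability is required of $P$.
A \defn{piece} of $\varphi$ is a set $\overline{\varphi(U)} \subseteq \R^n$, where $U \subseteq P$ is nonempty and open.
Restricting a family to a nonempty open set gives a family.
The \defn{sum} of families $\varphi : P \to G$ and $\psi : Q \to G$ is the map $(p,q) \mapsto \varphi(p) + \psi(q)$ on $P \times Q$.
It is again a family, because $G$ is a group and a product of two second-countable Baire spaces is Baire \cite[8.44]{Kechris}.
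Every piece of the sum contains the sum of a piece of $\varphi$ and a piece of $\psi$.
(Products of Baire spaces are combined with Theorem~\ref{thm:bjj} in a similar way in \cite[Theorem~5]{BJJ}.)

We say that a family \defn{fills} a linear subspace $L \subseteq \R^n$ if each of its pieces contains a nonempty relatively open subset of some translate of $L$.

\begin{lemma}
\label{thm:fill-all}
If some family fills $\R^n$, then $G$ is not meager.
\end{lemma}
\begin{proof}
Suppose $G$ is covered by closed nowhere dense sets $N_j$, $j < \omega$, and let $\varphi : P \to G$ be a family.
Since $P$ is Baire, one of the closed sets $\varphi^{-1}(N_j)$ has nonempty interior.
Then $N_j$ contains a piece of $\varphi$, so $\varphi$ does not fill $\R^n$.
\end{proof}

\begin{lemma}
\label{thm:fill-sum}
Let $d \ge 1$, and suppose every piece of a family $\chi$ contains a continuum whose affine hull has dimension at least $d$.
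Then some family fills a subspace of dimension at least $d$.
\end{lemma}
\begin{proof}
For each nonempty open subset $W$ of the domain of $\chi$, let $L_W$ be the linear span of all differences $x - y$, where $x$ and $y$ lie in a common continuum contained in $\overline{\chi(W)}$.
Choose $W$ for which $L := L_W$ has the least dimension $k$; then $k \ge d$.
Since $W' \subseteq W$ implies $L_{W'} \subseteq L_W$, we have $L_{W'} = L$ for all nonempty open $W' \subseteq W$.

We claim that the sum of $k$ copies of $\chi \res W$ fills $L$.
Each of its pieces contains a set $A_1 + \dotsb + A_k$, where $A_i = \overline{\chi(W_i)}$ for some nonempty open $W_i \subseteq W$.
As $L_{W_i} = L$, we can successively choose continua $K_i \subseteq A_i$ and points $x_i, y_i \in K_i$ so that the vectors $x_i - y_i$ are linearly independent.
For the same reason, $K_i - y_i \subseteq L$.
By Theorem~\ref{thm:bjj} applied in $L$, the set $K_1 + \dotsb + K_k$ has nonempty interior in $y_1 + \dotsb + y_k + L$.
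\end{proof}

The connectedness of $G$ and the principle (C) are used only in the next lemma.

\begin{lemma}
\label{thm:transverse}
Assume \textup{(C)}.
Let $\pi$ be the orthogonal projection of $\R^n$ onto a nonzero subspace $M$.
There is a family $\psi$ such that, for every compact piece $A$ of $\psi$, the set $\pi(A)$ contains a nondegenerate continuum.
\end{lemma}
\begin{proof}
Let $B$ be the closed unit ball of $M$, with boundary sphere $\partial B$, and let
\begin{equation*}
X := \{g \in C(B, \R) \mid g(0) < 0 \text{ and } g > 0 \text{ on } \partial B\}.
\end{equation*}
This is a nonempty open subset of a separable Banach space, hence Polish.
For $g \in X$, the set $\{g < 0\}$ is nonempty, bounded and open in $M$, and $g$ vanishes on its boundary.
Since $\pi(G)$ is connected and dense in $M$, it meets this boundary.
So we may choose $F(g) \in G$ such that $\pi(F(g)) \in B$ is a zero of $g$.

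Let $q : \Baire \to X$ be a continuous open surjection \cite[7.14]{Kechris}, and apply (C) to $F \circ q$.
The resulting Borel function $\theta$ is continuous on a comeager set $D \subseteq \Baire^\omega$ \cite[8.38]{Kechris}.
The set $E := \{x \in D \mid F(q(x_0)) = \theta(x)\}$ is non-meager, so there is a nonempty open $W \subseteq \Baire^\omega$ such that $E$ is non-meager in every nonempty open subset of $W$.
Then $P := E \cap W$ is a Baire space, dense in $W$.
Put
\begin{equation*}
p(x) := q(x_0), \qquad \psi(x) := F(p(x)) = \theta(x) \qquad (x \in P).
\end{equation*}
Then $\psi : P \to G$ is a family.
Moreover, $x \mapsto q(x_0)$ is continuous and open on $\Baire^\omega$, so $p(U)$ is somewhere dense in $X$ for every nonempty open $U \subseteq P$.

Let $A = \overline{\psi(U)}$ be a compact piece, and let $K := \pi(A) \subseteq B$.
The set of $g \in X$ having a zero on $K$ is closed, and it contains $p(U)$.
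Hence it contains an open ball of $C(B,\R)$, say of radius $\varepsilon$ about $g_0$.
Suppose that $K$ contains no nondegenerate continuum.
By \ref{it:zerodim}, there is a locally constant, nowhere zero function $h$ on $K$ with $\max_K |h - g_0| < \varepsilon$.
Extending $h - g_0$ to $B$ by Tietze's theorem, without increasing its norm, we get a function in this ball with no zero on $K$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:category}]
A constant family fills $\{0\}$.
Let $\varphi$ be a family filling a subspace $L$ of the largest possible dimension.
By Lemma~\ref{thm:fill-all}, it suffices to show that $L = \R^n$.
Suppose not.
Let $\pi$ be the orthogonal projection onto $L^\perp$, let $\psi$ be given by Lemma~\ref{thm:transverse}, and let $\chi$ be the sum of $\varphi$ and $\psi$.
Write $D_\rho$ for the closed ball in $L$ of radius $\rho$ about $0$.

Consider a piece of $\chi$.
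It contains a set $A + A'$, where $A$ is a piece of $\varphi$ and $A'$ is a piece of $\psi$.
Choose $a$ and $\rho > 0$ with $a + D_{2\rho} \subseteq A$.
Since $\psi$ is continuous, we may replace $A'$ by a smaller piece and assume $\diam A' \le \rho$.
Then $A'$ is compact, so $\pi(A')$ contains a nondegenerate continuum $K$.
Fix $b \in A'$.
We claim that
\begin{equation}
\label{eq:thick}
a + (b - \pi b) + K + D_\rho \subseteq A + A'.
\end{equation}
Indeed, let $u \in K$ and $v \in D_\rho$, and pick $b' \in A'$ with $\pi b' = u$.
Then
\begin{equation*}
a + (b - \pi b) + u + v = \bigl(a + (b - b') - \pi(b - b') + v\bigr) + b',
\end{equation*}
and $(b - b') - \pi(b - b') \in D_\rho$, so the first summand on the right lies in $a + D_{2\rho} \subseteq A$.

The left-hand side of \eqref{eq:thick} is a continuum.
Its affine hull has dimension at least $\dim L + 1$, since $K \subseteq L^\perp$ is nondegenerate.
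So by Lemma~\ref{thm:fill-sum}, some family fills a subspace of dimension greater than $\dim L$, contrary to the choice of $L$.
\end{proof}

Applying the theorem to graphs, and using the meager example from \cite{Ciesielski}, we get:

\begin{corollary}
\label{thm:indep-meager}
If ZFC is consistent, then it does not decide whether there is a discontinuous, almost continuous additive function $\R \to \R$ with meager graph.
The same is true with ``connected graph'' in place of almost continuity.
Nor does it decide whether $\R^2$ has a meager dense connected subgroup.
\qed
\end{corollary}

\begin{remark}
Finite dimension is essential in Theorem~\ref{thm:category}: the finitely supported sequences form a connected subgroup of $\ell^2$ that is meager in itself.
\end{remark}

\begin{remark}
Corollaries~\ref{thm:indep-null} and~\ref{thm:indep-meager} use different models.
We do not know whether it is consistent that every discontinuous additive function with connected graph is both non-null and non-meager.
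\end{remark}

\section{A connected subgroup of dimension one}
\label{sec:dim}

The proof of Theorem~\ref{thm:measure} used that $f$ is a function in order to find vertical segments missing it.
We now show that this was necessary: the measure analog of Theorem~\ref{thm:category} is refutable in ZFC.
The use of an ultrafilter to obtain a null subgroup follows the construction of a null non-meager subgroup of $\R$ by Ros\l{}anowski and Shelah \cite{RSsmall}; the new point is to make the subgroup meet every nondegenerate continuum.

\begin{theorem}
\label{thm:dim}
There is a dense connected subgroup of $\R^2$ of Hausdorff dimension $1$.
\end{theorem}
\begin{proof}
Put $\delta_0 := 1$, and for $n \ge 1$,
\begin{equation*}
h_n := \frac{\delta_{n-1}}{2n+4}, \qquad
\delta_n := h_n^{n+1}, \qquad
\ell_n(x,y) := x + ny, \qquad
d_n(z) := \dist(\ell_n(z), h_n \Z).
\end{equation*}
Note that $\delta_n < h_n < \delta_{n-1}/2$ and $h_n \le 1/6$, and that $d_n$ is $(n+1)$-Lipschitz.
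Fix a nonprincipal ultrafilter $\mathcal{U}$ on the positive integers, and let
\begin{equation*}
G := \bigl\{z \in \R^2 \bigm| \text{for some integer } C \ge 1,\ \{n \mid d_n(z) \le C(n+1)\delta_n\} \in \mathcal{U}\bigr\}.
\end{equation*}
Since each $d_n$ is even and subadditive, $G$ is a subgroup.

Fix $C$ and a disc.
Within the disc, the set $\{d_n \le C(n+1)\delta_n\}$ lies in $O((n+1)/h_n)$ strips of width $O(\delta_n)$, with constants independent of $n$.
So it is covered by $O((n+1)/(h_n \delta_n))$ discs of radius $\delta_n$.
For every $s > 1$,
\begin{equation*}
\sum_n \frac{n+1}{h_n \delta_n} \, \delta_n^s = \sum_n (n+1) \, h_n^{(n+1)(s-1)-1} < \infty.
\end{equation*}
Hence the set of points in the disc satisfying $d_n \le C(n+1)\delta_n$ for infinitely many $n$ has $s$-dimensional Hausdorff measure zero.
Countably many such sets cover $G$, so $G$ has dimension at most $1$.

It remains to show that $G$ meets every nondegenerate continuum.
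This implies that $G$ is dense.
It also implies that $G$ is connected: otherwise $G$ is covered by two disjoint nonempty open sets, and by \ref{it:separate} the complement of their union contains a nondegenerate continuum.
Finally, a connected set with more than one point has dimension at least $1$.

Say that $m$ is \defn{blocked} for a continuum $K \subseteq \R^2$ if $d_m$ has no zero on $K$.
In that case, $\ell_m(K)$ is an interval of length less than $h_m$.
We make two observations about a continuum $K$ with $\diam K \ge \delta_n$.

First, \emph{at most one $m > n$ is blocked for $K$}.
Suppose $n < m < m'$ are such that $m$ and $m'$ are both blocked, and let $(x,y)$ be the difference of two points of $K$.
Then $|x + my|$ and $|x + m'y|$ are less than $h_m$, so $|y| < 2h_m$ and $|x| < (2m+1)h_m$.
Thus $\diam K \le (2m+3)h_m < \delta_{m-1} \le \delta_n$, a contradiction.

Second, \emph{if $m > n$ is not blocked for $K$, then $K$ has a subcontinuum of diameter at least $\delta_m$ on which $d_m \le (m+1)\delta_m$}.
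Take $z \in K$ with $d_m(z) = 0$.
Since $2\delta_m < \delta_n$, the closed disc of radius $\delta_m$ about $z$ does not contain $K$.
By \ref{it:bump}, the component of $z$ in the intersection of $K$ with this disc reaches the boundary circle, and this component is as required.
We refer to passing to such a subcontinuum as \defn{shrinking at $m$}.

Now let $K$ be any nondegenerate continuum.
By the first observation, there is $n_0$ such that $\diam K \ge \delta_{n_0}$ and no $m > n_0$ is blocked for $K$.
We define two decreasing sequences of continua $(A_n)_{n \ge n_0}$ and $(B_n)_{n \ge n_0}$, starting from $A_{n_0} = B_{n_0} = K$.
We maintain that $A_n$ and $B_n$ have diameter at least $\delta_n$, and that for at least one of them, no $m > n$ is blocked.
Suppose, by symmetry, that this one is $B_n$.
\begin{itemize}
\item If $n+1$ is not blocked for $A_n$, obtain $A_{n+1}$ by shrinking $A_n$ at $n+1$, and put $B_{n+1} := B_n$.
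\item If $n+1$ is blocked for $A_n$, obtain $B_{n+1}$ by shrinking $B_n$ at $n+1$, and put $A_{n+1} := A_n$.
By the first observation, no $m > n+1$ is blocked for $A_{n+1}$.
\end{itemize}
In both cases the requirements are preserved.
At every $m > n_0$, one of the two sequences is shrunk.
So for one of them, the set of $m$ at which it is shrunk belongs to $\mathcal{U}$.
Any point in the intersection of that sequence lies in $G \cap K$.
\end{proof}

\section{Positive cones of Hamel bases}
\label{sec:cone}

The \defn{positive cone} $E^+(H)$ of a Hamel basis $H$ of $\R$ over $\Q$ is the set of linear combinations of elements of $H$ with positive rational coefficients.
The second question of \cite{CP} asks whether ZFC proves that $E^+(H)$ can be null.
The answer is yes, and it follows quickly from the existence of sets with many differences but few sums.
We write $A^{+r}$ for the $r$-fold sumset $A + \dotsb + A$.
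The next theorem is due to Haight \cite{Haight}, and in this form to Ruzsa; see \cite{Nathanson} for the statement and a proof.

\begin{theorem}[Haight--Ruzsa]
\label{thm:haight}
For every $k \ge 1$ and $\varepsilon > 0$, there are $m \ge 1$ and $A \subseteq \Z/m\Z$ such that $A - A = \Z/m\Z$ and $|A^{+k}| < \varepsilon m$.
\end{theorem}

Haight's purpose was to produce a set of reals with a large difference set and null iterated sumsets.
We include that step for completeness; the only new ingredient below is the choice of a basis inside such a set.

\begin{theorem}
\label{thm:cone}
There is a Hamel basis $H$ such that $E^+(H)$ is contained in an $F_\sigma$ null set.
In particular, $E^+(H)$ is both null and meager.
\end{theorem}
\begin{proof}
For $k \ge 1$, apply Theorem~\ref{thm:haight} with $\varepsilon = 1/k$ to get $A_k \subseteq \Z/m_k\Z$; necessarily $m_k \ge 2$.
Let $B_k$ be the set of integers in $[0, 2m_k)$ whose residues lie in $A_k$.
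Then $B_k - B_k \supseteq \{0, \dotsc, m_k - 1\}$.
Put $M_k := m_1 \dotsm m_k$, with $M_0 := 1$, and
\begin{equation*}
K := \Bigl\{\sum_{k \ge 1} \frac{b_k}{M_k} \Bigm| b_k \in B_k \text{ for all } k\Bigr\}.
\end{equation*}
This set is compact.
Every point of $[0,1]$ has an expansion $\sum_k e_k/M_k$ with integer digits $0 \le e_k < m_k$, so $K - K \supseteq [0,1]$.

We claim that $K^{+r}$ is null for every $r \ge 1$.
A point $x \in K^{+r}$ has the form $\sum_j c_j/M_j$, where $c_j$ is an integer in $[0, 2rm_j)$ with residue in $A_j^{+r}$.
For $k \ge r$, we have
\begin{equation*}
M_{k-1} x \equiv \frac{c_k}{m_k} + t \pmod 1,
\qquad \text{where} \qquad
0 \le t \le \sum_{j > k} \frac{2r M_{k-1}}{M_{j-1}} \le \frac{4r}{m_k}.
\end{equation*}
Since $|A_k^{+r}| \le |A_k^{+k}| < m_k/k$, this confines $M_{k-1} x$ to a subset of $\R/\Z$ of measure at most $4r/k$, independent of $x$.
Preimages under multiplication by $M_{k-1}$ preserve measure on $\R/\Z$.
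So the image of $K^{+r}$ in $\R/\Z$ has measure at most $4r/k$ for all $k \ge r$, which proves the claim.

Since $K - K \supseteq [0,1]$, the set $K$ spans $\R$ over $\Q$, so it contains a Hamel basis $H$.
Clearing denominators gives
\begin{equation*}
E^+(H) \subseteq \{0\} \cup \bigcup_{q, r \ge 1} \tfrac{1}{q} K^{+r},
\end{equation*}
a countable union of compact null sets.
\end{proof}

\end{document}
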